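# A short proof of the well-posedness threshold for the NLS final data problem in weighted spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Shen, Wu and Yang showed that the final data problem for the three-dimensional defocusing NLS is locally well-posed in $L^2(|x|^{2s}dx)$ at and above the scaling index, and ill-posed below it. We give a short proof. After the pseudo-conformal transform, a substitution $y=t^\gamma$ removes the singular coefficient and preserves a dispersive estimate. One contraction argument then covers all exponents, with no Lorentz spaces and no fractional product or chain rules. Below the scaling index, an elementary argument gives norm inflation. We also reprove their global theorem for the quadratic equation, without radial symmetry.

## 1. Results

Consider
$$i\partial_tu+\tfrac12\Delta u=F(u),\qquad F(z)=|z|^pz,\qquad x\in\mathbb R^3. \tag{1}$$
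Write $S(t)=e^{it\Delta/2}$, $\dot\Sigma^s=L^2(|x|^{2s}dx)$ and $s_c=\frac32-\frac2p$. The condition $s\ge -s_c$ is the same as $p\ge\frac4{3+2s}$.

A solution on $[T,\infty)$ has *final datum* $u_+$ if $S(-t)u\in C([T,\infty);\dot\Sigma^s)$ and $S(-t)u(t)\to u_+$ in $\dot\Sigma^s$ as $t\to\infty$.

**Theorem 1.** *Let $0<s<1$.*

*(a) Suppose $\frac4{3+2s}\le p\le\frac4{3-2s}$. Every point of $\dot\Sigma^s$ has a neighbourhood $\mathcal O$ and a time $T$ such that each $u_+\in\mathcal O$ is the final datum of a solution on $[T,\infty)$. This solution is unique in the Strichartz class of Proposition 5. The map*
$$\mathcal O\ni u_+\longmapsto S(-t)u\in C([T,\infty);\dot\Sigma^s)$$
*is Lipschitz if $p\ge1$, and Hölder of order $p$ if $p<1$. If $p>\frac4{3+2s}$, then $\mathcal O$ may be any ball.*

*(b) Suppose $\frac23<p<\frac4{3+2s}$. For every $\eta>0$ and every sufficiently large $T$, there is a solution on $[T,\infty)$ with final datum $u_+\in\mathcal S$ such that*
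$$\|u_+\|_{\dot\Sigma^s}\le\eta,\qquad \|S(-T)u(T)\|_{\dot\Sigma^s}\ge\eta^{-1}.$$

**Theorem 2.** *Let $p=1$ and $u_+\in\dot\Sigma^{1/2}$. There is exactly one solution with $S(-t)u\in C((0,\infty);\dot\Sigma^{1/2})$ and final datum $u_+$. Moreover, $S(-t)u-u_+\in C((0,\infty);\dot\Sigma^\sigma)$ for $0\le\sigma\le\frac12$.*

### Previous results

Wave operators in weighted spaces were studied by Ginibre, Ozawa and Velo [6] and by Nakanishi and Ozawa [13]. The latter proved Strichartz estimates with Lorentz norms in time. The local theory at $s=-s_c$, due to Masaki [11] and reviewed in [9], rests on those estimates.

The best previous statements are those of Guo, Shen, Wu and Yang [1]. Their main theorem [1, Theorem 1.2] has two parts.

- The first part is Theorem 1(a).
- The second part assumes $s<-s_c$ and $\frac23<p\le1$. Given $\varepsilon,\delta\in(0,1)$ and large $T$, it provides two Schwartz final data of size $O(\varepsilon)$, at distance $O(\delta)$, whose profiles $S(-T)u(T)$ are at distance $\gtrsim\varepsilon$.

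The second part follows from Theorem 1(b): take $\eta=\frac12\min(\varepsilon,\delta)$ and let the other solution be zero. Theorem 2 for radial data is [1, Theorem 1.5]. We do not treat the separate $\Sigma^1$ result [1, Proposition 1.4], which neither theorem uses.

The uniqueness proved in [1] comes from a contraction in an auxiliary Strichartz space. Some such condition is needed in general: if $s<\frac12$ and $p>\frac{3+2s}{3-2s}$, continuity of the profile does not make $F(u)$ locally integrable. Our uniqueness class contains theirs (Remark 6). Theorem 2 needs no auxiliary condition.

### What is new

The main contribution is a simpler proof.

- **Well-posedness.** The proof in [1] uses four metrics for four cases. It relies on Lorentz-space and non-admissible Strichartz estimates, the Kato–Ponce inequality, a fractional chain rule for Hölder functions, and a fractional difference lemma. We use one metric. A change of time variable and one pointwise inequality reduce the proof to the three standard facts in Section 2.
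- **Ill-posedness.** The proof in [1] compares two families of solutions, whose existence is taken from Nakanishi [12]. We use one family, constructed by Picard iteration in $L^2$. This gives norm inflation and removes the restriction $p\le1$.
- **The quadratic equation.** One cut at frequency $1$ replaces the radial Strichartz estimate and the small-tail decomposition of [1]. This removes the radial assumption.

Several ideas are borrowed. The Besov framework is that of Cazenave and Weissler [4], and the difference estimate (10) is in Cazenave, Fang and Han [3]. Contracting in a weaker metric goes back to Kato [7]. A scale-invariant metric with fewer derivatives is used by Tao and Visan [15] and in [1]. The small-dispersion mechanism is due to Christ, Colliander and Tao [5], and the $H^2$ bound through a time derivative is Kato's [7]. Estimating the mass of a remainder in Section 5 follows [1].

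## 2. Reduction and tools

### The pseudo-conformal transform

Put
$$U(t,x)=(it)^{-3/2}e^{i|x|^2/(2t)}\,\overline{u(1/t,x/t)},\qquad b=\frac{3p}2-1,\qquad \gamma=\frac{p(3-2s)}4 .$$
This classical transform turns (1) into
$$i\partial_tU+\tfrac12\Delta U=t^{b-1}F(U). \tag{2}$$
The explicit kernel of $S(t)$ gives
$$S(-t)U(t)=\mathcal F^{-1}\,\overline{S(-1/t)u(1/t)}.$$
The map $g\mapsto\mathcal F^{-1}\bar g$ is an isometry of $\dot\Sigma^s$ onto $\dot H^s$, and it preserves $\mathcal S$. So the final data problem on $[T,\infty)$ is the Cauchy problem for (2) in $C([0,1/T];\dot H^s)$, with $U(0)=f:=\mathcal F^{-1}\overline{u_+}$.

We work with (2) in Duhamel form, with integrals taken in $\mathcal S'$. Since $b-\gamma=\frac{p(3+2s)}4-1$, the hypotheses of Theorem 1 become
$$\text{(a)}\quad \gamma\le\min(1,b),\qquad\qquad \text{(b)}\quad 0<b<\gamma .$$

### Three standard facts

**Strichartz estimates** [8, Theorem 1.2]. Let $\mathcal U(y)$, $y\in\mathbb R$, be uniformly bounded on $L^2$. Suppose that
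$$\|\mathcal U(y)\mathcal U(y')^*\|_{L^1\to L^\infty}\lesssim|y-y'|^{-\sigma}$$
for some $\sigma>1$. Then
$$\|\mathcal U(y)f\|_{L^q_yL^r_x}\lesssim\|f\|_2,\qquad
\Big\|\int_{y'<y}\mathcal U(y)\mathcal U(y')^*G(y')\,dy'\Big\|_{L^q_yL^r_x}\lesssim\|G\|_{L^{\tilde q'}_yL^{\tilde r'}_x}$$
whenever $q,r,\tilde q,\tilde r\ge2$ and $\frac1q+\frac\sigma r=\frac1{\tilde q}+\frac\sigma{\tilde r}=\frac\sigma2$. Theorem 1 uses only the non-endpoint cases $q,\tilde q>2$.

**The Hardy–Littlewood–Sobolev inequality.** Let $0<\lambda<1$ and $1<k<q<\infty$, with $\frac1k-\frac1q=1-\lambda$. Then convolution with $|y|^{-\lambda}$ maps $L^k(\mathbb R)$ to $L^q(\mathbb R)$.

**Sobolev embedding.** Let $\delta_hf=f(\cdot+h)-f$. For $0<\theta<1$ set
$$\|f\|_{\dot B^\theta_{r,\ell}}=\Big(\int_{\mathbb R^3}\big(|h|^{-\theta}\|\delta_hf\|_r\big)^\ell\,\frac{dh}{|h|^3}\Big)^{1/\ell}.$$
By Plancherel, the $\dot B^s_{2,2}$ norm is a constant multiple of the $\dot H^s$ norm. Suppose that
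$$0<\theta\le s<1,\qquad \frac1r-\frac s3=\frac1{\tilde r}-\frac\theta3=\frac1\rho>0,\qquad r>1,\qquad 2\le\ell\le\rho.$$
Then
$$\|f\|_\rho\lesssim\|f\|_{\dot B^\theta_{\tilde r,\ell}}\lesssim\|f\|_{\dot B^s_{r,2}} \tag{3}$$
for every $f$ vanishing at infinity, meaning that each set $\{|f|>\lambda\}$ with $\lambda>0$ has finite measure. See [14] or [10, Chapter 17].

Our Besov spaces consist of such functions. This convention only excludes additive constants, and none arise in our Duhamel integrals. Indeed, each forcing term lies in $L^1_tL^k_x$ for some $k<\infty$, so the low-frequency part of its integral lies in $L^k$.

## 3. Proof of Theorem 1(a)

### The change of time

Let $I=[t_0,t_1]\subset[0,\infty)$. **All time norms in this section are taken on $I$ with respect to the finite measure $d\mu=t^{\gamma-1}dt$.** Set
$$DG(t)=\int_{t_0}^tS(t-\tau)G(\tau)\,d\mu(\tau).$$
Call $(q,r)$ *admissible* if $q,r\ge2$ and $\frac{2\gamma}q+\frac3r=\frac32$.

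**Lemma 3.** *Let $0<\gamma\le1$, and let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible. With constants independent of $I$,*
$$\|S(t)f\|_{L^qL^r}\lesssim\|f\|_2,\qquad \|DG\|_{L^qL^r}\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}}, \tag{4}$$
$$\|S(t)f\|_{L^q\dot B^s_{r,2}}\lesssim\|f\|_{\dot H^s},\qquad \|DG\|_{L^q\dot B^s_{r,2}}\lesssim\|G\|_{L^{\tilde q'}\dot B^s_{\tilde r',2}}, \tag{5}$$
$$\|S(t-\tau)\|_{L^{r'}\to L^r}\lesssim|t^\gamma-\tau^\gamma|^{-2/q}. \tag{6}$$

*Proof.* Since $\gamma\le1$, we have $|t^\gamma-\tau^\gamma|\le|t-\tau|^\gamma$. The usual dispersive estimate therefore gives, for $2\le r\le\infty$,
$$\|S(t-\tau)\|_{L^{r'}\to L^r}\lesssim|t-\tau|^{-(\frac32-\frac3r)}\le|t^\gamma-\tau^\gamma|^{-\frac1\gamma(\frac32-\frac3r)}.$$
This contains (6).

Put $y=t^\gamma$, so that $dy=\gamma\,d\mu$. Let $\mathcal U(y)=S(t)$ for $t\in I$, and $\mathcal U(y)=0$ for all other $y$. By the case $r=\infty$, the Strichartz estimates apply to $\mathcal U$ with $\sigma=\frac3{2\gamma}$. This is (4).

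For (5), apply (4) to $\delta_hf$ and $\delta_hG$, and integrate in $h$. Minkowski's inequality exchanges the norms in $t$ and $h$, because $\tilde q'\le2\le q$. ∎

The bounds (4) could also be deduced from the Lorentz estimates of [13]. The change of time makes those estimates unnecessary.

Equation (2) with $U(t_0)=f$ now reads
$$U=S(t-t_0)f-iN(U),\qquad N(U)=D\big(t^{b-\gamma}F(U)\big). \tag{7}$$
Since $b\ge\gamma$, the coefficient $t^{b-\gamma}$ is bounded on $I$ by $\kappa:=t_1^{\,b-\gamma}$.

### The spaces

Let $\alpha=\min(1,p)$ and
$$\frac1\rho=\frac{3-2\alpha s}{3(p+2)},\qquad \frac1r=\frac1\rho+\frac s3,\qquad \frac1{\tilde r}=\frac1\rho+\frac{\alpha s}3 .$$
Define $q$ and $\tilde q$ by $\frac{2\gamma}q+\frac3r=\frac{2\gamma}{\tilde q}+\frac3{\tilde r}=\frac32$. Substitution gives
$$\frac2{\tilde r}+\frac p\rho=1,\qquad \frac2{\tilde q}+\frac pq=1,\qquad \frac1q=\frac{\gamma-s(1-\alpha)}{\gamma(p+2)}. \tag{8}$$

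The last numerator is positive. For $p\ge1$ it equals $\gamma$, and for $p<1$ it equals $\frac{p(3+2s)}4-s\ge1-s$. It follows that
$$2<\tilde q\le p+2\le q<\infty,\qquad 2<r\le\tilde r<\rho .$$
Thus both pairs are admissible. Also $\rho>p+2>2/\alpha$, because $p>\frac45$.

Define
$$X=L^q\dot B^s_{r,2}\cap L^{\tilde q}\dot B^s_{\tilde r,2},\qquad Y=L^q\dot B^{\alpha s}_{\tilde r,2/\alpha},\qquad Z=L^qL^\rho .$$
By (3), $X\hookrightarrow Y\hookrightarrow Z$. For $p\ge1$ the two pairs coincide and $X=Y$.

### The nonlinear estimate

**Lemma 4.** *If $\|U\|_X,\|V\|_X\le R$ and $W=U-V$, then*
$$\|N(U)-N(V)\|_{X\cap L^\infty\dot H^s}\lesssim\kappa R^p\|W\|_X+\kappa R^{p+1-\alpha}\|W\|_Y^\alpha, \tag{I}$$
$$\|N(U)-N(V)\|_Y\lesssim\kappa R^p\|W\|_Y. \tag{II}$$

*Proof.* The real derivative $F'$ is homogeneous of degree $p$ and smooth away from $0$. Hence $|F'(z)|\lesssim|z|^p$ and
$$|F'(z)-F'(\zeta)|\lesssim(|z|+|\zeta|)^{p-\alpha}|z-\zeta|^\alpha .$$
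Consider the identity
$$F(z+a+c)-F(z+a)-F(z+c)+F(z)=\int_0^1\big[F'(z+c+\theta a)-F'(z+\theta a)\big]a\,d\theta .$$
Its left side is symmetric in $a$ and $c$.

Take $z=V$, $a=W$, $c=\delta_hV$, and let $M=|U|+|V|+|U(\cdot+h)|+|V(\cdot+h)|$. Since $U(\cdot+h)=z+a+c+\delta_hW$, the left side differs from $\delta_h(F(U)-F(V))$ by $O(M^p|\delta_hW|)$. Therefore
$$|\delta_h(F(U)-F(V))|\lesssim M^p|\delta_hW|+M^{p-\alpha}\min\big\{|W|^\alpha|\delta_hV|,\ |W|\,|\delta_hV|^\alpha\big\}. \tag{9}$$

By (8),
$$\frac1{\tilde r'}=\frac p\rho+\frac1{\tilde r}=\frac{p+1-\alpha}\rho+\frac\alpha r .$$
Fix $t$ and put $m=\|U\|_\rho+\|V\|_\rho$. Apply Hölder's inequality in $x$ to (9), and integrate in $h$. The two entries of the minimum give, respectively,
$$\|F(U)-F(V)\|_{\dot B^s_{\tilde r',2}}\lesssim m^p\|W\|_{\dot B^s_{\tilde r,2}}+m^{p-\alpha}\|W\|_\rho^\alpha\,\|V\|_{\dot B^s_{\tilde r,2}}, \tag{10}$$
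$$\|F(U)-F(V)\|_{\dot B^{\alpha s}_{\tilde r',2/\alpha}}\lesssim m^p\|W\|_{\dot B^{\alpha s}_{\tilde r,2/\alpha}}+m^{p-\alpha}\|W\|_\rho\,\|V\|^\alpha_{\dot B^s_{r,2}}. \tag{11}$$

Take the $L^{\tilde q'}$ norm of (10) in time, using $\frac1{\tilde q'}=\frac pq+\frac1{\tilde q}$. Then (5) gives (I).

The right side of (11) has $L^{q/(p+1)}$ norm $\lesssim R^p\|W\|_Y$. Applying (6) to differences gives
$$\|DG(t)\|_{\dot B^{\alpha s}_{\tilde r,2/\alpha}}\lesssim\int_I|t^\gamma-\tau^\gamma|^{-2/\tilde q}\,\|G(\tau)\|_{\dot B^{\alpha s}_{\tilde r',2/\alpha}}\,d\mu(\tau).$$
In the variable $y=t^\gamma$ this is a convolution. We have $\frac q{p+1}>1$ and $\frac{p+1}q-\frac1q=1-\frac2{\tilde q}$. So the Hardy–Littlewood–Sobolev inequality gives (II). ∎

### The contraction

**Proposition 5.** *There is $c_0=c_0(p,s)>0$ with the following property. Suppose $f\in\dot H^s$ and $R>0$ satisfy*
$$\|S(t-t_0)f\|_X\le R/2,\qquad \kappa R^p\le c_0. \tag{12}$$
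*Then (7) has a solution $U\in C(I;\dot H^s)\cap X$. If $g$ also satisfies (12) and $V$ is its solution, then*
$$\|U-V\|_{L^\infty\dot H^s}\lesssim_R\|f-g\|_{\dot H^s}+\|f-g\|_{\dot H^s}^\alpha. \tag{13}$$
*On any $I$, and without (12), solutions of (7) are unique in the class $C(I;\dot H^s)\cap Z$.*

*Proof. Existence.* Give the ball $\{\|U\|_X\le R\}$ the metric of $Y$. It is complete: a Cauchy sequence converges in $Z$, a subsequence converges almost everywhere, and Fatou's lemma applies to the $X$ and $Y$ norms.

For small $c_0$, the right side of (7) preserves this ball, by (I) with $V=0$. It is a contraction by (II). The fixed point is continuous in $\dot H^s$, by (5) with the pair $(\infty,2)$ on short subintervals.

*Dependence on the data.* By (5) and (II),
$$\|U-V\|_Y\lesssim\|f-g\|_{\dot H^s}.$$
Insert this in (I), use (5) for the linear term, and absorb $C\kappa R^p\|U-V\|_X$. This gives (13).

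*Uniqueness.* Let $U\in C(I;\dot H^s)\cap Z$ solve (7). For each $h$,
$$\delta_hU\in L^\infty L^2\cap L^qL^\rho\subset L^{\tilde q}L^{\tilde r}.$$
By (4), (8) and (9) with $V=0$,
$$\|\delta_hU\|_{L^qL^r\cap L^{\tilde q}L^{\tilde r}}\lesssim\|\delta_hf\|_2+\kappa\|U\|_Z^p\,\|\delta_hU\|_{L^{\tilde q}L^{\tilde r}}.$$
On a short interval starting at $t_0$, independent of $h$, the last term can be absorbed. Integration in $h$ then shows that $U\in X$ there.

So any two such solutions have small $X$ norms on a short enough interval, and (II) shows that they agree on it. Restarting at the right end of the maximal interval of agreement shows that they agree on $I$. ∎

To finish the proof of Theorem 1(a), take $t_0=0$, $t_1\le1$ and $R=c_0^{1/p}$. Since $q,\tilde q<\infty$, we have $\|S(t)f\|_X\le R/4$ once $t_1$ is small. By (5), condition (12) then holds on a ball around $f$. On that ball, (13) is the asserted Lipschitz or Hölder bound.

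If $b>\gamma$, start instead with any ball of data. Choose $R$ large using (5), and then $t_1$ so small that $\kappa R^p\le c_0$. ∎

**Remark 6.** This comparison is not used in the proofs. Solutions in the contraction spaces of [1] satisfy $|\nabla|^sU\in L^{q/\gamma,2}(dt;L^r)$, by the Lorentz–Strichartz estimates used there. Rearrangement gives $L^{q/\gamma,2}(dt)\subset L^{q/\gamma,q}(dt)\subset L^q(d\mu)$. By Sobolev embedding those solutions lie in $Z$, so our uniqueness statement includes theirs.

## 4. Proof of Theorem 1(b)

Here $0<b<\gamma<1$. For $A>0$ put
$$\phi(x)=Ae^{-|x|^2},\qquad v(t)=\phi\,\exp\big(-it^b\phi^p/b\big).$$
Then $v$ solves the equation without dispersion, $iv_t=t^{b-1}F(v)$.

**Lemma 7.** *Fix $A$. For all small $\nu>0$, the problem*
$$i\psi_t+\tfrac\nu2\Delta\psi=t^{b-1}F(\psi),\qquad\psi(0)=\phi,$$
*has a solution $\psi\in C([0,1];H^1)$. Moreover, $\psi(1)\to v(1)$ in $H^1$ as $\nu\to0$.*

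*Proof.* Constants may depend on $A$, but not on $\nu$. We truncate the nonlinearity, and then show that the truncation is inactive.

Let $\tilde F(z)=\chi(|z|)F(z)$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[0,A+1]$. Then $\tilde F$ is $C^1$ with bounded derivative. Writing $\psi=v+w$, we solve
$$iw_t+\tfrac\nu2\Delta w=H(t,w),\qquad w(0)=0, \tag{14}$$
where
$$H(t,z)=t^{b-1}\big[\tilde F(v+z)-\tilde F(v)\big]-\tfrac\nu2\Delta v .$$

For $z,\zeta\in L^2$ and $0<t\le1$,
$$\|H(t,z)-H(t,\zeta)\|_2\lesssim t^{b-1}\|z-\zeta\|_2,\qquad \|H(t,0)\|_2\lesssim\nu, \tag{15}$$
$$\|\partial_tH(t,z)\|_2\lesssim t^{b-2}\|z\|_2+\nu t^{b-1}. \tag{16}$$
The only term needing comment is $t^{b-1}[\tilde F'(v+z)-\tilde F'(v)]v_t$ in (16), where $v_t=-t^{b-1}\phi^p\,iv$. Differentiating $\tilde F(e^{i\theta}\zeta)=e^{i\theta}\tilde F(\zeta)$ gives $\tilde F'(\zeta)(i\zeta)=i\tilde F(\zeta)$. Hence
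$$[\tilde F'(v+z)-\tilde F'(v)](iv)=i[\tilde F(v+z)-\tilde F(v)]-\tilde F'(v+z)(iz)=O(|z|).$$
The term is therefore $O(t^{2b-2}|z|)$, which proves (16).

Since $t^{b-1}$ is integrable, (15) and Picard iteration give a solution $w\in C([0,1];L^2)$ of (14). Gronwall's inequality gives
$$\|w(t)\|_2\lesssim\nu t. \tag{17}$$

For $k>0$ and $t\le1-k$, let $d(t)=\|w(t+k)-w(t)\|_2$. Subtract the Duhamel formulas for $w(\cdot+k)$ and $w$. Since $t^{b-1}$ and $t^{b-2}$ are decreasing, (15)–(17) give
$$d(t)\lesssim\nu k+\int_0^t\tau^{b-1}\big(d(\tau)+\nu k\big)\,d\tau .$$
By Gronwall's inequality $d(t)\lesssim\nu k$. Thus $\|w_t\|_{L^\infty L^2}\lesssim\nu$.

By (15) and (17), also $\|H(t,w)\|_2\lesssim\nu$. Equation (14) now gives $\|\Delta w(t)\|_2\lesssim1$ for almost every $t$, and hence for every $t$ by continuity in $L^2$. Interpolation shows that $w\in C([0,1];H^1)$, with
$$\|w\|_{H^1}\lesssim\nu^{1/2},\qquad \|w\|_\infty\lesssim\|w\|_2^{1/4}\|\Delta w\|_2^{3/4}\lesssim\nu^{1/4}.$$
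For small $\nu$ we get $|\psi|\le A+1$, so $\tilde F(\psi)=F(\psi)$. ∎

**Growth without dispersion.** Let $\Lambda=A^p/b\ge1$ and
$$g=v(1)/A=e^{-|x|^2}\exp\big(-i\Lambda e^{-p|x|^2}\big).$$
Differentiation gives $\|g\|_{\dot H^1}\gtrsim\Lambda$ and $\|g\|_{\dot H^2}\lesssim\Lambda^2$, with constants independent of $A$. The inequality
$$\|g\|_{\dot H^1}^{2-s}\le\|g\|_{\dot H^s}\|g\|_{\dot H^2}^{1-s}$$
then gives $\|g\|_{\dot H^s}\gtrsim\Lambda^s$. So we can fix $A$ such that
$$\|v(1)\|_{\dot H^s}\ge2\eta^{-2}\|\phi\|_{\dot H^s}.$$

**Rescaling.** The function
$$U(t,x)=T^{b/p}\,\psi\big(Tt,\sqrt{\nu T}\,x\big)$$
solves (2) on $[0,1/T]$ and has Schwartz initial datum. It satisfies
$$\|U(t)\|_{\dot H^s}=T^{b/p}(\nu T)^{-\gamma/p}\,\|\psi(Tt)\|_{\dot H^s}.$$
Take $\nu=c\,T^{b/\gamma-1}$, where $c$ is defined by $c^{-\gamma/p}\|\phi\|_{\dot H^s}=\eta$.

Since $b<\gamma$, we have $\nu\to0$ as $T\to\infty$. So Lemma 7 applies for every large $T$, and it gives
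$$\|U(0)\|_{\dot H^s}=\eta,\qquad\|U(1/T)\|_{\dot H^s}\ge\eta^{-1}.$$
This proves Theorem 1(b). ∎

## 5. Proof of Theorem 2

Now $p=1$ and $s=b=\gamma=\frac12$, so $\kappa=1$ on every interval. The spaces are
$$X=L^3(d\mu;\dot B^{1/2}_{18/7,2}),\qquad Z=L^3(d\mu;L^{9/2}).$$
Let $U$ be the maximal solution with $U(0)=f$ given by Proposition 5, defined on $[0,T^*)$.

**Step 1: the Duhamel term lies in $L^2$.** We have $\dot H^{1/2}\subset L^3$ and
$$\|F(U)\|_2=\|U\|_4^2\le\|U\|_3^{1/2}\|U\|_{9/2}^{3/2}.$$
Hence $t^{-1/2}F(U)\in L^1(dt;L^2)$ on compact subintervals of $[0,T^*)$. Therefore
$$U-S(t)f\in C([0,T^*);L^2\cap\dot H^{1/2}).$$
This gives the last assertion of the theorem, once we know that $T^*=\infty$.

**Step 2: an a priori bound.** Suppose $T^*<\infty$. Let
$$V=S(t)\mathcal F^{-1}\big(1_{|\xi|\le1}\hat f\big),\qquad W=U-V.$$
Then $V$ is bounded in $L^3\cap L^\infty$, uniformly in time. By Step 1, $S(-t)W$ is locally absolutely continuous in $L^2$. Since $|U|\,|W|^2$ is real,
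$$\frac d{dt}\|W\|_2^2=2t^{-1/2}\operatorname{Im}\int|U|\,V\,\overline W\,dx\le2t^{-1/2}\big(\|V\|_4^2\|W\|_2+\|V\|_\infty\|W\|_2^2\big).$$
By Gronwall's inequality, $W$ is bounded in $L^2$ on $[0,T^*)$. Thus $U$ is bounded in $L^\infty+L^2$.

**Step 3: continuation.** Near $T^*$ the coefficient $t^{-1/2}$ is bounded. In this step we use the measure $dt$ and the ordinary Strichartz estimates, which are Lemma 3 with $\gamma=1$.

On $[t_0,t_1]\subset[T^*/2,T^*)$, let
$$Q_h=\|\delta_hU\|_{L^\infty L^2}+\|\delta_hU\|_{L^{8/3}L^4}.$$
This is finite by Step 1. We have
$$|\delta_hF(U)|\le\big(|U|+|U(\cdot+h)|\big)|\delta_hU|.$$
By Step 2, we may split this into a part in $L^1L^2$ and a part in $L^{8/5}L^{4/3}$. With $\ell=T^*-t_0$, we obtain
$$Q_h\le C\|\delta_hU(t_0)\|_2+C(\ell+\ell^{1/4})\,Q_h,$$
where $C$ is independent of $h$, $t_0$ and $t_1$.

Fix $t_0$ so close to $T^*$ that the last term can be absorbed. Integration in $h$ shows that $U$ is bounded in $\dot H^{1/2}$ on $[t_0,T^*)$.

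The pair $(6,\frac{18}7)$ is admissible for $\gamma=1$. So (5) and Hölder's inequality in time give
$$\|S(t-\tau)U(\tau)\|_{X([\tau,\tau+k])}\le Ck^{1/6},$$
uniformly for $\tau\in[t_0,T^*)$. Proposition 5 therefore continues $U$ for a fixed time from each such $\tau$. This contradicts maximality, so $T^*=\infty$.

**Step 4: unconditional uniqueness.** We return to the measure $\mu$ and use the familiar endpoint argument (compare [2, Section 4.2]). The pair $(2,3)$ is admissible for $\gamma=\frac12$.

Let $U_1,U_2\in C(I;\dot H^{1/2})$ be solutions that agree at $t_0\ge0$, and put $E=U_1-U_2$. Then $E\in L^2L^3$ and $F(U_j)\in L^2L^{3/2}$. So $E\in L^\infty L^2$ by (4).

The trajectories of $U_1$ and $U_2$ are compact in $L^3$. Given $\varepsilon>0$, we can therefore choose $K$ with
$$\big\|(|U_1|+|U_2|-K)_+\big\|_{L^\infty L^3}\le\varepsilon.$$
Split $F(U_1)-F(U_2)$ accordingly between $L^1L^2$ and $L^2L^{3/2}$. By (4),
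$$\|E\|_{L^\infty L^2\cap L^2L^3}\le C\big(K\mu(I)+\varepsilon\big)\|E\|_{L^\infty L^2\cap L^2L^3}.$$
Choose $\varepsilon$ small and then shorten $I$. This gives $E=0$ near $t_0$. Restarting as in Proposition 5 gives $E=0$ throughout. ∎
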